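# Optimal scaling of heralded quantum states for optical metrology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computer searches over heralded optical circuits have found probe states whose quantum Fisher information per photon is about 19 times, and more recently about 100 times, the shot noise value. Here we solve the optimisation behind these searches in the limit of many heralding photons $k$, at any fixed mean photon number of the probe. The optimum grows as $k^{4/3}$ with a single photon counter, as $k^2$ for arbitrary circuits, and as $4e^{2r}k$ when the squeezing is capped at $r$. In each case we find the exact constant and states that attain it. The solution also gives closed-form circuits that reach a factor of 25 with three photons and 173 with ten, within the component limits of the earlier searches and with similar success probabilities. Under photon loss, states with $k^2$ scaling come arbitrarily close to the ultimate precision limit.

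## I. Introduction

Non-classical light lets an interferometer extract more information from each photon that crosses the sample, which matters when the sample is easily damaged. Such light is often made by heralding: squeezed beams are mixed, some outputs are measured, and the remaining mode is kept when the outcome is the desired one. Knott [1] ran an automated search over these circuits and compared the results by $\Gamma=F_Q/\bar n$, the quantum Fisher information (QFI) per probe photon. A three-photon herald gave $\Gamma\approx19$ at $\bar n\approx1.5$, where the shot noise limit is $\Gamma=1$. Nichols *et al.* [2] reached $\Gamma\approx100$ with a genetic algorithm, a ten-photon herald and in-line squeezers. This is the best value we know of for an explicit heralded probe with a few photons.

Without a restriction on the preparation, $\Gamma$ is unbounded at fixed $\bar n$, because a rare bright component can be superposed with the vacuum [3–5]. The question is therefore how much $\Gamma$ a given preparation can buy. A superposition of $|0\rangle$ and $|k\rangle$ costs $k$ heralding photons and has $\Gamma<k$. Ideal cubic phase states beat the squeezed vacuum by a factor that tends to $16/3$ at large $\bar n$ [6]. A recent bound takes preparation into account through an envelope on the photon-number distribution [7]. To our knowledge, neither the best $\Gamma$ for $k$ heralding photons nor its rate of growth has been determined.

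In this paper we find that rate and its exact prefactor for three classes of circuits. The upper bounds apply to anything a future search over these circuits can return. We also give explicit circuits that improve on the values of both Refs. [1] and [2].

## II. A heralded state engineering scheme

We use the toolbox of Ref. [1], with no limit on the number of components or the size of displacements. The inputs are squeezed vacua of amplitude at most $r$, coherent states and Fock states. The operations are beam splitters, phase shifts and displacements. The heralds are ideal photon counts and quadrature projections, and a measured mode may be replaced by a fresh input. The *budget* $k$ is the number of photons counted plus the number injected as Fock states. A *single-counter* circuit projects one mode of an arbitrary pure two-mode Gaussian state onto $\langle k|$.

Let $a=(X+iP)/\sqrt2$ be the output mode and $n=a^\dagger a$. For $L\ge1$ and real $x_0,p_0$, define a squeezed and displaced frame by

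$$x=x_0+X/L,\qquad p=p_0+LP,\qquad b=(x+ip)/\sqrt2. \tag{1}$$

Let $\mathcal H_k$ be the span of the number states $|0\rangle_b,\dots,|k\rangle_b$ of $b$. Up to a phase rotation, these spaces contain exactly the pure states of stellar rank at most $k$ [8].

**Lemma.** *Up to a phase rotation of the output:*

*(i) A circuit with budget $k$ and squeezing at most $r$ produces a state in some $\mathcal H_k$ with $L\le e^r$.*

*(ii) Every state in an $\mathcal H_k$ with $1<L<e^r$ is produced exactly, with nonzero probability, from one squeezed vacuum of amplitude $r$ and at most $k$ one-photon heralds.*

*(iii) The output $\psi$ of a single-counter circuit is either Gaussian, or lies in some $\mathcal H_k$ and obeys $(b^\dagger b+sb^2+\delta b)\psi=k\psi$ for some $s,\delta\in\mathbb C$.*

The lemma adapts known facts [8–11] and is proved in Appendix A. The cascade in (ii) is that of Ref. [10], and $s,\delta$ correspond to the control parameters of Ref. [11].

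Our explicit circuits have a single counter, which acts on a mode with position quadrature $Y$. Before the count, the two-mode wavefunction is

$$\Psi\propto\exp\!\Big[-\tfrac12(C-\kappa)y^2+\sqrt{C^2-1}\,yY-\tfrac12CY^2+cy\Big],\qquad y=y_0+X/\ell, \tag{2}$$

with real parameters and $1<C<1/\kappa$. Its quadratic form in $(X,Y)$ has trace $C+(C-\kappa)/\ell^2$ and determinant $(1-\kappa C)/\ell^2$. Call the eigenvalues $e^{-2r_1}$ and $e^{2r_2}$. Then $\Psi$ is made by mixing two squeezed vacua of amplitudes $r_1,r_2$ on the beam splitter that diagonalises this form, and displacing both outputs. This is generalised photon subtraction [12] with displacements, or the circuit for $|\psi_{T2}\rangle$ in Ref. [1] with one extra displacement.

By Mehler's formula, Eq. (2) is $e^{\kappa y^2/2+cy}$ times the two-mode squeezed vacuum $\sqrt{1-\lambda^2}\sum_j\lambda^jh_j(y)h_j(Y)$. Here $h_j$ are the normalised Hermite functions and $\lambda^2=(C-1)/(C+1)$. Counting $k$ photons therefore leaves

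$$\psi(y)\propto h_k(y)\,e^{\kappa y^2/2+cy}. \tag{3}$$

In the two-mode squeezed vacuum, $y$ is normally distributed with variance $C/2$. A Gaussian integral then normalises $\Psi$ and gives the heralding probability

$$p_{\rm h}=\frac{2\sqrt{1-\kappa C}}{C+1}\Big(\frac{C-1}{C+1}\Big)^{k}e^{-c^2C/(1-\kappa C)}\,I,\qquad I=\int h_k^2\,e^{\kappa y^2+2cy}dy. \tag{4}$$

## III. Application to optical phase estimation

As in Ref. [1], one copy of $\psi$ enters each arm of an interferometer, and the phase $\phi$ is generated by $(n_1-n_2)/2$. The resource is the mean number $\bar n=2\nu$ of photons in the probe, where $\nu=\langle n\rangle_\psi$. Then $F_Q=2\,\mathrm{Var}(n)$ and

$$\Gamma=\mathrm{Var}(n)/\nu .$$

With $R$ photons in total, the Cramér-Rao bound is $\delta\phi\ge1/\sqrt{R\Gamma}$. The same $\Gamma$ is the gain over a coherent state in the single-mode setting of Ref. [2]. The best Gaussian $\psi$ is the squeezed vacuum (SV), with $\Gamma_{\rm SV}=\bar n+2$ [13].

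The identity $(2n+1)^2=X^4+P^4+2PX^2P-2$ gives

$$4\,\mathrm{Var}(n)\ge\langle X^4\rangle-2-(2\nu+1)^2. \tag{5}$$

Table I applies this bound to three states of the form (3). The required moments are finite sums, evaluated in Appendix D.

| | S1 | S2 | S3 | $\psi_{T2}$ [1] | Best of [2] |
|---|---|---|---|---|---|
| $k$ | 3 | 10 | 10 | 3 | 10 |
| $\kappa$ | 2/5 | 1/4 | 1/4 | | |
| $c$ | $\sqrt{0.192}$ | $\sqrt{3/32}$ | $\sqrt{3/32}$ | | |
| $y_0$ | $3.3/\sqrt{1.2}$ | $5.7/\sqrt{1.5}$ | $5.7/\sqrt{1.5}$ | | |
| $\ell^2$ | 2.88 | 3.3 | 6 | | |
| $C$ | 3/2 | 2 | 3 | | |
| $r_1,\ r_2$ | 1.28, 0.30 | 1.395, 0.45 | see text | | |
| $\bar n$ | 1.46 | 1.47 | 2.88 | ≈ 1.5 | ≈ 3 |
| $\Gamma$ | **> 25.2** | **> 101** | **> 173** | ≈ 19 | ≈ 100 |
| $\Gamma/\Gamma_{\rm SV}$ | > 7.2 | > 29 | > 35 | up to 6 | ≈ 20 |
| $p_{\rm h}$ | 8.0% | 0.25% | 3.6% | ≈ 9% | 3.05% |

*Table I. Three single-counter circuits and the results of the earlier searches. The value of $\bar n$ for Ref. [2] is inferred from its two quoted gains.*

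State S1 respects the limits of Ref. [1], namely $r\le1.3$ and displacements up to 4. State S2 respects those of Ref. [2], namely $r\le1.4$ and displacements up to 5. It matches the best $\Gamma$ of that work with about half the photons and no in-line squeezer, at a lower success probability.

State S3 uses an in-line squeezer, as the best state of Ref. [2] does. One prepares Eq. (2) with $\ell^2=0.4$, which needs $r_1=1.38$ and $r_2=1.14$, and then stretches $X$ with squeezing amplitude $\frac12\ln15=1.35$. This circuit has more components than the one in Ref. [2], but each obeys the same limits.

We now turn to the optimum. For fixed $\nu$, let $\Gamma_k^{\rm one}$ be the supremum of $\Gamma$ over single-counter circuits. Let $\Gamma_k^{\rm all}$ be the supremum over all circuits with budget $k$, and $\Gamma_k^{(r)}$ the supremum over those with squeezing at most $r$.

Let $E(\Omega)$ be the least value of $\langle n\rangle$ among states whose momentum wavefunction vanishes outside $[-\Omega,\Omega]$. Thus $E+\frac12$ is the ground energy of an oscillator between hard walls, and $E\to0$ as $\Omega\to\infty$.

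**Theorem 1.** *For every $\nu>0$ and $r>0$,*

$$\lim_{k\to\infty}\frac{\Gamma_k^{\rm one}}{k^{4/3}}=\frac1\nu\max_{\tau>0}\Big[\frac{(2\nu+1)^2}{\tau+1/(8\tau^2)}-\frac1\tau\Big], \tag{6}$$

$$\lim_{k\to\infty}\frac{\Gamma_k^{\rm all}}{k^{2}}=\frac{27}{8\nu}\,\sup_{\Omega>0}\frac{\nu-E(\Omega)}{\Omega^2}, \tag{7}$$

$$\lim_{k\to\infty}\frac{\Gamma_k^{(r)}}{k}=4e^{2r}. \tag{8}$$

*All three limits are positive and finite. The circuits (2) attain Eq. (6) with $p_{\rm h}\sim k^{-1}\sqrt{\ln k/(12\pi)}$. Equation (7) is also the optimum over all pure states of stellar rank at most $k$.*

The upper bounds are proved in Appendix B and the matching states are built in Appendix C.

At $\bar n=1.5$, Eq. (6) gives $\Gamma_k^{\rm one}\sim6.8\,k^{4/3}$. To estimate Eq. (7), drop the potential to bound $E$ from below, and use a cosine trial state to bound it from above:

$$0\le E(\Omega)+\tfrac12-\frac{\pi^2}{8\Omega^2}\le\Big(\frac16-\frac1{\pi^2}\Big)\Omega^2 .$$

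The supremum in Eq. (7) therefore lies at most $0.066$ below $(2\nu+1)^2/(2\pi^2)$. At $\bar n=1.5$ the coefficient of $k^2$ is between $1.1$ and $1.5$.

A phase-space picture explains the exponents. The space $\mathcal H_k$ fills an ellipse with semi-axes $L\sqrt{2k}$ and $\sqrt{2k}/L$. A good probe has a dim part near the origin and a rare bright part at the far tip, which holds of order $kL^2$ photons. Capping $L$ gives linear growth. The ellipse is wide enough for a dim state until $L$ is of order $\sqrt k$, which gives $k^2$. With a single counter, the dim part is forced towards a cubic phase state, whose energy stays finite only up to $L$ of order $k^{1/6}$.

Repeated heralding brought little gain in the search of Ref. [1]. Equations (6) and (7) show that it eventually wins by a factor of order $k^{2/3}$, provided $r$ may grow like $\ln k$.

Three ingredients have precedents. The dim-plus-bright structure appears in Refs. [2–5]. Heralding cubic phase states by photon counting goes back to Ref. [14], and polynomial success probabilities for a single counter were found in Ref. [15].

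## IV. The measurement scheme

Our states can all be chosen with real Fock amplitudes, so Hofmann's argument for path-symmetric states applies [16]. For every $\phi$, the two-arm state $\Phi_\phi$ is unchanged by exchanging the arms and taking the complex conjugate. So are the creation operators $(e^{\pm i\pi/4}a_1^\dagger+e^{\mp i\pi/4}a_2^\dagger)/\sqrt2$ at the outputs of a balanced beam splitter.

The amplitudes $A_j(\phi)$ for photon counts at these outputs are therefore real. Away from their isolated zeros, the classical Fisher information is

$$4\sum_j(\partial_\phi A_j)^2=4\|\partial_\phi\Phi_\phi\|^2=F_Q.$$

The readout of Ref. [1] is thus optimal for our states too.

The detectors must, however, resolve the bright component. The Cramér-Rao bound also becomes relevant only when the phase is already well localised and the bright component has occurred many times. Theorem 1 concerns this local regime, and implies no violation of the Heisenberg limit in the total photon number [17].

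## V. The effects of loss

Let each arm have transmission $\eta\in(0,1)$, and let $\Gamma_\eta$ be the QFI of the resulting mixed state divided by the input $\bar n$. Every probe obeys $\Gamma_\eta\le\eta/(1-\eta)$ [18]. The standard Gaussian formula gives

$$\Gamma_\eta^{\rm SV}=\frac{2\eta^2(\nu+1)}{1+2\eta(1-\eta)\nu}\le\frac{\nu+1}{\nu+2}\,\frac{\eta}{1-\eta}.$$

At $\bar n=1.5$ and 10% loss, the SV reaches 2.5 while the limit is 9.

**Theorem 2.** *For every $\nu>0$ and $\epsilon\in(0,1)$ there is a sequence of heralded states, with budget $k$ and $\langle n\rangle=\nu$, such that $\Gamma/k^2$ has a positive limit and, for every $\eta\in(0,1)$,*

$$\liminf_{k\to\infty}\Gamma_\eta\ge(1-\epsilon)\frac{\eta}{1-\eta}.$$

The proof is in Appendix C. For $\epsilon<1/(\nu+2)$, a single sequence eventually beats the SV at any given loss, whereas the advantage reported in Ref. [1] ends at 30% loss.

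The bright component is phase squeezed, and bright squeezed light is well known to approach the loss limit. Theorem 2 shows that this robustness is compatible with the optimal lossless exponent. The states in Table I were chosen for the lossless problem, and we make no robustness claim for them.

## VI. Discussion

We have found the asymptotically best phase sensitivity of heralded probes at fixed mean photon number, for one counter, for arbitrary circuits and for capped squeezing. The single-counter solution is already useful at small $k$. It raises the gain over shot noise from about 19 to more than 25 with three photons, and from about 100 to more than 173 with ten.

We assume ideal heralding and, like Refs. [1,2], count only the photons sent through the sample. If failed attempts are charged for, heralding cannot improve on its Gaussian inputs [19]. The cascade that attains Eqs. (7) and (8) is exact, but we have no useful lower bound on its success probability. It remains open whether $k^2$ scaling can be reached with a probability that decays only polynomially, as it does for $k^{4/3}$. We also do not claim that Table I is optimal at $k=3$ or $k=10$.

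## Appendix A: What the toolbox can prepare

From Eq. (1),

$$a=\alpha+b\cosh\rho+b^\dagger\sinh\rho,\qquad \rho=\ln L, \tag{A1}$$

for a constant $\alpha$.

*Part (i).* The Bargmann function of the inputs is a polynomial times $\exp(z^TAz/2+B\cdot z)$, with $\|A\|\le\tanh r$. Passive optics and displacements preserve both $\|A\|$ and the degree of the polynomial. Counting $m$ photons takes $m$ derivatives in one variable and sets that variable to zero. This raises the degree by at most $m$ and replaces $A$ by a principal submatrix.

A quadrature projection of the last mode is a convergent Gaussian integral. It does not raise the degree, and it replaces $A$ by

$$A'=A_{11}+A_{12}\,\omega(1-\omega A_{22})^{-1}A_{21},\qquad|\omega|=1.$$

Given $v$, put $w=\omega(1-\omega A_{22})^{-1}A_{21}v$. Then $A(v,w)=(A'v,w/\omega)$, so

$$|A'v|^2+|w|^2\le\|A\|^2(|v|^2+|w|^2).$$

Since $\|A\|<1$, this gives $\|A'\|\le\|A\|$.

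The output is thus a polynomial of degree at most $k$ in $a^\dagger$, applied to a Gaussian state with squeezing at most $r$. After a rotation, that Gaussian state is $|0\rangle_b$ with $L\le e^r$. By Eq. (A1), the output lies in $\mathcal H_k$.

*Part (ii).* As $\sinh\rho\ne0$, the vectors $a^j|0\rangle_b$ with $j\le k$ span $\mathcal H_k$. Any target is therefore proportional to $\prod_{j=1}^m(a-\lambda_j)|0\rangle_b$ with $m\le k$. The case $m=0$ is Gaussian and needs no photon count.

A beam splitter with amplitude transmission $t$, a vacuum ancilla and a one-photon herald applies $K\propto t^{n}a$. Commuting each $a$ to the left gives

$$D(\alpha_m)K\cdots D(\alpha_1)KD(\alpha_0)|z\rangle\propto\prod_{j=1}^m\Big(a-\sum_{i=j}^mt^{m-i}\alpha_i\Big)|G\rangle ,$$

where $|z\rangle$ is the squeezed input and $|G\rangle=D(\alpha_m)t^n\cdots D(\alpha_1)t^nD(\alpha_0)|z\rangle$.

A triangular system for $\alpha_1,\dots,\alpha_m$ sets the roots to $\lambda_j$. The state $|G\rangle$ is Gaussian, and the choice $t^{2m}=\tanh\rho/\tanh r$ gives it the required squeezing. Its displacement is an invertible real-affine function of $\alpha_0$, so we can make $|G\rangle\propto|0\rangle_b$.

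*Part (iii).* Take the Bargmann transform of the two-mode state in the counted mode only. The result is

$$\Psi(w)=\exp[(\lambda a^\dagger+B)w+Aw^2/2]\,|G\rangle$$

for a Gaussian state $|G\rangle$, and the output is proportional to the coefficient of $w^k$. If $\lambda=0$, the output is Gaussian.

Otherwise choose the frame with $b|G\rangle=0$. Using Eq. (A1), normal ordering and a rescaling of $w$, we get $\Psi(w)\propto\exp[w(b^\dagger+\delta)+sw^2/2]|0\rangle_b$. Hence $b\Psi=w\Psi$ and $w\partial_w\Psi=(b^\dagger b+sb^2+\delta b)\Psi$. Taking the coefficient of $w^k$ proves the claim. ∎

## Appendix B: Upper bounds

*Capped squeezing.* Let $\psi\in\mathcal H_k$ have $\langle n\rangle=\nu$. Taking the mean of Eq. (A1) gives $|\alpha|\le\sqrt\nu+L\sqrt k$. The vector $a\psi$ lies in $\mathcal H_{k+1}$, where $a$ has norm at most $|\alpha|+L\sqrt{k+2}$. Since $\mathrm{Var}(n)=\|a^2\psi\|^2+\nu-\nu^2$, we obtain, for every $k$,

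$$\Gamma\le\big(\sqrt\nu+2L\sqrt{k+1}\big)^2+1-\nu. \tag{B1}$$

With $L\le e^r$, this is the upper bound in Eq. (8).

*A general estimate.* Take any states $\psi_k\in\mathcal H_k$ with $\langle n\rangle=\nu$, in frames that may depend on $k$. We pass to subsequences freely. A set of bounded energy is precompact, so we may assume $\psi_k\to\psi_\infty$ in norm. Let $\nu_\infty\le\nu$ be the mean photon number of the limit.

Both $\|X\psi_k\|$ and $\|P\psi_k\|$ are at most $\sqrt{2\nu+1}$. The operators $x$ and $p$ map $\mathcal H_j$ into $\mathcal H_{j+1}$ with norm at most $\sqrt{2j+1}$. The means of Eq. (1) and the uncertainty relation $\Delta X\,\Delta p\ge L/2$ then give

$$|x_0|\le\sqrt{2k}+O(1),\qquad L=O(\sqrt k),\qquad p_0=O(\sqrt k).$$

As $P\psi_k\in\mathcal H_{k+1}$, it follows that $\|P^2\psi_k\|=O(\sqrt k)$. Therefore

$$\|n\psi_k\|=\tfrac12\|X^2\psi_k\|+O(\sqrt k).$$

We also have $\|x^m\psi_k\|^2\le(2k+2m)^m$. Fix $\epsilon>0$ and take $m=\lfloor\epsilon k\rfloor$. By Markov's inequality, the region $|x|>(1+\epsilon)\sqrt{2k}$ contributes to $\langle X^4\rangle$ at most a power of $k$ times $(1+\epsilon)^{-m}$, which tends to zero. Outside that region $|X|\le(1+\epsilon)D_k$, where $D_k=L(\sqrt{2k}+|x_0|)$. For any fixed $X_*$, therefore,

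$$\langle X^4\rangle_k\le X_*^4+(1+\epsilon)^2D_k^2\,\langle X^2\mathbb 1_{|X|>X_*}\rangle_k+o(1).$$

Norm convergence and lower semicontinuity of $\langle P^2\rangle$ give

$$\limsup_k\,\langle X^2\mathbb 1_{|X|>X_*}\rangle_k\le2\nu+1-\langle P^2\rangle_\infty-\langle X^2\mathbb 1_{|X|\le X_*}\rangle_\infty .$$

The right side tends to $2(\nu-\nu_\infty)$ as $X_*\to\infty$. So if $\gamma>1$ and $\limsup D_k^2/k^\gamma\le d^2$, then

$$\limsup_k\frac{\mathrm{Var}(n)}{k^\gamma}\le\frac{d^2}{2}(\nu-\nu_\infty). \tag{B2}$$

*Arbitrary circuits.* We may assume $(L,x_0,p_0)/\sqrt{2k}\to(\beta,u,v)$, with $|u|\le1$. Equation (B2) holds with $\gamma=2$ and $d=2\beta(1+|u|)$. There is nothing to prove if $\beta=0$, so let $\beta>0$.

The operator $Q_k=(x^2+p^2)/(2k)$ is a polynomial in $X$ and $P$. Its coefficients converge to those of $Q=u^2+(v+\beta P)^2$. For a smooth, compactly supported function $\varphi(P)$ and any $m$,

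$$|\langle Q^m\varphi|\psi_\infty\rangle|=\lim_k|\langle\varphi|Q_k^m\psi_k\rangle|\le\|\varphi\|,$$

because $0\le Q_k\le1+1/(2k)$ on the invariant subspace $\mathcal H_k$. Thus $\|Q^m\psi_\infty\|\le1$ for all $m$, and $\psi_\infty$ is supported where $Q\le1$.

That set is a momentum interval of half-width $\Omega=\sqrt{1-u^2}/\beta$, which must be positive. Symmetric decreasing rearrangement of the momentum wavefunction increases neither $\langle X^2\rangle$ nor $\langle P^2\rangle$. Hence $\nu_\infty\ge E(\Omega)$, and Eq. (B2) becomes

$$\limsup_k\frac{\mathrm{Var}(n)}{k^2}\le2(1+|u|)^3(1-|u|)\,\frac{\nu-E(\Omega)}{\Omega^2}.$$

The prefactor has its maximum $27/8$ at $|u|=\frac12$. This is the upper bound in Eq. (7).

*A single counter.* Gaussian outputs have $\Gamma\le2\nu+2$, and bounded $L$ gives $\Gamma=O(k)$ by Eq. (B1). We may therefore assume that $L\to\infty$ and that the equation in Lemma (iii) holds. Substituting $b^\dagger=\sqrt2(x_0+X/L)-b$ turns that equation into

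$$q(b)\psi_k=\frac{\sqrt2}{L}Xb\,\psi_k,\qquad q(z)=k-(\sqrt2x_0+\delta)z+(1-s)z^2 .$$

Put

$$M=\frac{\sqrt{2k}}{L},\qquad w=\frac{x_0+ip_0}{\sqrt{2k}},\qquad Z=P-\frac{iX}{L^2}.$$

Then $b/\sqrt k=w+iZ/M$. Taking the mean shows that $|w|\le1+O(1/M)$, and $M$ is bounded away from zero. Write $q(b)=M(q_0+q_1Z+q_2Z^2)$. The equation for $\psi_k$ and the identity $q(0)=k$ become

$$(q_0+q_1Z+q_2Z^2)\psi_k=X(w+iZ/M)\psi_k, \tag{B3}$$

$$k=Mq_0+iM^2wq_1-M^3w^2q_2. \tag{B4}$$

The right side of Eq. (B3) equals $k^{-1/2}(bX-L/\sqrt2)\psi_k$, which is bounded in norm. We claim that the $q_j$ are bounded. If they were not, we could divide Eq. (B3) by $\max_j|q_j|$ and pass to the limit against test functions $\varphi$. A nonzero polynomial in $P$ would then annihilate the unit vector $\psi_\infty$, which is impossible.

Equation (B4) now gives $k=O(M^3)$, that is, $L=O(k^{1/6})$. We may assume that $L/(\sqrt2k^{1/6})\to\Lambda$ and that $w$ and the $q_j$ converge. We keep the same names for their limits, so $|w|\le1$. Equation (B2) holds with $\gamma=4/3$ and $d=4\Lambda$, and only the case $\Lambda>0$ needs attention. The limits of Eqs. (B3) and (B4) are

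$$wX\psi_\infty=(q_0+q_1P+q_2P^2)\psi_\infty,\qquad\Lambda^3=-w^2q_2 .$$

In particular $w\ne0$ and $|q_2/w|\ge\Lambda^3$. With $X=i\partial_P$, the solution is

$$\psi_\infty(P)\propto\exp\big[-i(q_0P+q_1P^2/2+q_2P^3/3)/w\big].$$

Normalisability forces $q_2/w$ to be real and $|\psi_\infty|^2$ to be Gaussian. Write its variance as $V=1/(4\tau\Lambda^2)$, which defines $\tau>0$. The modulus of $\psi_\infty$ contributes $1/(4V)$ to $\langle X^2\rangle$. The phase contributes at least the variance of its derivative, which is at least $2\Lambda^6V^2$. With $v_\tau=\tau+1/(8\tau^2)$, this gives

$$2\nu_\infty+1\ge\Lambda^2v_\tau+\frac1{4\tau\Lambda^2}.$$

Equation (B2) then yields

$$\limsup_k\frac{\mathrm{Var}(n)}{k^{4/3}}\le4\Lambda^2\Big(2\nu+1-\Lambda^2v_\tau-\frac1{4\tau\Lambda^2}\Big)\le\frac{(2\nu+1)^2}{v_\tau}-\frac1\tau. \tag{B5}$$

The last step is an equality at $\Lambda^2=(2\nu+1)/(2v_\tau)$. This is the upper bound in Eq. (6). ∎

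## Appendix C: States that attain the bounds

Each construction has a positive parameter, $\theta$ or $\zeta$, that sets the weight of the bright part. The limits below hold along any convergent sequence of that parameter with positive limit, and the limiting $\langle n\rangle$ increases strictly with it. By the intermediate value theorem, we can therefore make $\langle n\rangle=\nu$ exactly for all large $k$.

*A single counter.* Put $y_k=\sqrt{2k+1}$, $t=\sqrt2k^{1/6}(y-y_k)$ and $A_k(t)=2^{-1/4}k^{1/12}h_k(y)$. We use two classical facts [20]: the functions $A_k$ are uniformly bounded, and $A_k(t)\to\mathrm{Ai}(t)$.

We also use the standard integral $\int\mathrm{Ai}(t)^2e^{zt}dt=e^{z^3/12}/(2\sqrt{\pi z})$ for $z>0$. It shows that the density proportional to $\mathrm{Ai}(t)^2e^{2\tau t}$ has mean $\bar t=\tau^2-1/(4\tau)$ and variance $v_\tau$.

Let $\tau$ and $\Lambda$ maximise Eq. (B5). The maximum is positive, as large $\tau$ shows. In Eq. (3), choose the parameters so that

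$$\kappa=\frac{\sqrt2k^{1/6}\tau}{y_k},\qquad e^{-4cy_k}=\theta k^{-4/3},\qquad X=\Lambda(t-\bar t).$$

On $y\ge0$, the wavefunction is proportional to

$$A_k(t)\exp\big[\kappa(y^2-y_k^2)/2+c(y-y_k)\big], \tag{C1}$$

which tends pointwise to $\mathrm{Ai}(t)e^{\tau t}$. To pass to the limit in moments we need a dominating function. For $t\le0$ and large $k$, the exponent in Eq. (C1) is at most $\tau t/4$.

For $t>0$, the Hermite equation reads $A_k''=UA_k$, where $U$ is increasing and $U\ge t+t^2/(4k^{2/3})$. The function $A_k'^2-UA_k^2$ decreases to zero, so $-A_k'/A_k\ge\sqrt U$. Integrating gives

$$A_k(t)\le A_k(0)\exp\big[-t^{3/2}/3-t^2/(8k^{1/3})\big].$$

The exponent in Eq. (C1) is $(\tau+o(1))t+\kappa t^2/(4k^{1/3})$, so this bound suffices once $\kappa\le\frac12$. All moments of $t$ on $y\ge0$ therefore converge.

The same estimates hold with $c$ replaced by $-c$. By parity, the half-line $y\le0$ carries a mirror image of the same limiting profile. It has relative weight $\theta k^{-4/3}(1+o(1))$ and lies at $X=-4\Lambda k^{2/3}(1+o(1))$. Hence

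$$\langle X^2\rangle\to\Lambda^2v_\tau+16\Lambda^2\theta,\qquad\langle X^4\rangle/k^{4/3}\to256\Lambda^4\theta .$$

Integration by parts and the Hermite equation give

$$\int(\partial_y\psi)^2dy=\int\big[(\kappa y+c)^2+y_k^2-y^2\big]\psi^2dy.$$

It follows that $\langle P^2\rangle\to(\tau^2-\bar t)/\Lambda^2=1/(4\tau\Lambda^2)$. The condition $\langle n\rangle=\nu$ thus sets $16\Lambda^2\theta$ equal to the bracket in Eq. (B5). Equation (5) now gives $\liminf\mathrm{Var}(n)/k^{4/3}\ge64\Lambda^4\theta$, which equals the upper bound. This proves Eq. (6).

For the heralding probability, take $1/C=\kappa+\varepsilon$ with $\varepsilon=c/y_k\sim\ln k/(6k)$. Since $\kappa\sim\tau k^{-1/3}$,

$$I\sim\frac{e^{\kappa y_k^2+2cy_k+2\tau^3/3}}{k^{1/3}\sqrt{8\pi\tau}},\qquad\Big(\frac{C-1}{C+1}\Big)^k\sim e^{-(\kappa+\varepsilon)y_k^2-2\tau^3/3}.$$

Also $1-\kappa C=\varepsilon C$. The exponentials in Eq. (4) cancel, leaving $p_{\rm h}\sim\sqrt{\varepsilon/(2\pi k)}$, as stated in Theorem 1.

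*Arbitrary circuits.* Let $g$ be a unit vector whose momentum wavefunction is real, even, smooth and compactly supported in $(-\Omega,\Omega)$. Suppose its mean photon number is $\nu_g<\nu$. Choose the frame

$$L=\beta\sqrt{2k},\qquad x_0=\tfrac12\sqrt{2k},\qquad p_0=0,\qquad\beta=\frac{\sqrt3}{2\Omega}.$$

Then $Q_k=(\frac12+hX)^2+\beta^2P^2$ with $h=1/(2\beta k)$. Its limit $Q=\frac14+\beta^2P^2$ stays strictly below 1 on the support of $g$.

Take a real, smooth, compactly supported function $\Theta$ that vanishes on $[1,\infty)$ and satisfies $\Theta(Q)g=g$. The dim part of our state is $g_k=\Theta(Q_k)g\in\mathcal H_k$.

We claim that $Wg_k\to Wg$ for every polynomial $W$ in $X$ and $P$. By Fourier inversion,

$$Wg_k=\int\hat\Theta(t)\,e^{-itQ_k}\,W(X_t,P_t)\,g\,dt,$$

where

$$X_t=X\cos\tfrac tk-\frac{1-\cos(t/k)}{2h}+\frac\beta hP\sin\tfrac tk,\qquad P_t=P\cos\tfrac tk-\frac{\frac12+hX}{\beta}\sin\tfrac tk .$$

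The coefficients are $O(1+|t|)$ uniformly in $k$, and they converge to those of the evolution under $Q$. Duhamel's formula on Schwartz functions shows that $e^{-itQ_k}\to e^{-itQ}$ strongly. Since $\hat\Theta$ decays rapidly, dominated convergence proves the claim.

The bright part is

$$\chi_k=m^{-1/2}\sum_{j=k-m+1}^k(-1)^j|j\rangle_b,\qquad m=\lfloor\sqrt k\rfloor.$$

It has $\langle x\rangle=-\sqrt{2k}(1+o(1))$ and $\langle x^2+p^2\rangle\le2k+1$. Therefore

$$\|(x+\sqrt{2k})\chi_k\|^2+\|p\chi_k\|^2=o(k). \tag{C2}$$

In the present frame, this says that $(X/k+3\beta)\chi_k\to0$ and $P\chi_k\to0$. For fixed $j$, both $X/k$ and $P$ are bounded on $\mathcal H_{k+j}$ uniformly in $k$. Induction on the degree then gives, for every polynomial $W$,

$$\|W(X/k,P)\chi_k-W(-3\beta,0)\chi_k\|\to0. \tag{C3}$$

Now let

$$\psi_k\propto g_k+(\zeta/k)\chi_k, \tag{C4}$$

which can be prepared by Lemma (ii). The normalisation tends to 1, and $\|ng_k\|$ is bounded. By Eq. (C3),

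$$\langle n\rangle\to\nu_g+\tfrac92\beta^2\zeta^2,\qquad\|n\psi_k\|^2/k^2\to(\tfrac92\beta^2\zeta)^2.$$

Setting the first limit equal to $\nu$ gives

$$\frac{\mathrm{Var}(n)}{k^2}\to\frac92\beta^2(\nu-\nu_g)=\frac{27}{8}\,\frac{\nu-\nu_g}{\Omega^2}.$$

As $\nu_g$ can be arbitrarily close to $E(\Omega)$, this proves Eq. (7).

*Capped squeezing.* Fix $1<L<e^r$ and $0<u<1$, and take $x_0=u\sqrt{2k}$ and $p_0=0$. Let $g_k$ now be the projection of the vacuum $|0\rangle$ of $a$ onto $\mathcal H_k$.

By Eq. (1), $\|(b^\dagger b-u^2k)^m|0\rangle\|=O(k^{m/2})$ for each fixed $m$. On the complement of $\mathcal H_k$,

$$b^\dagger b-u^2k\ge(1-u^2)b^\dagger b\ge(1-u^2)k.$$

Hence $\|b^\dagger b(|0\rangle-g_k)\|$ decays faster than any power of $k$. Since $n$ is quadratic in $b,b^\dagger$ with coefficients $O(k)$, we get $g_k\to|0\rangle$ and $ng_k\to0$.

Equation (C2) gives $\|(n/k-L^2(1+u)^2)\chi_k\|\to0$, by the argument used for Eq. (C3). The normalised states $g_k+\zeta\chi_k/\sqrt k$ with $\langle n\rangle=\nu$ therefore have $\Gamma/k\to L^2(1+u)^2$. Letting $u\to1$ and $L\to e^r$ proves Eq. (8) and completes Theorem 1. ∎

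*Loss.* Use the states (C4), with $\Omega$ large enough that we can take $\nu_g\le\epsilon\nu$. By additivity of the QFI, $\Gamma_\eta=F/(4\nu)$, where $F$ is the QFI of one lossy mode for the generator $n$. After the loss, the quadratures are

$$X'=\sqrt\eta X+\sqrt{1-\eta}\,X_v,\qquad P'=\sqrt\eta P+\sqrt{1-\eta}\,P_v,$$

where $v$ is a vacuum mode. Any observable $O$ gives $F\ge|\langle[n',O]\rangle|^2/\langle O^2\rangle$ [21]. We take $O=X'P'X'/k$, for which

$$i[n',O]=(P'^2X'+X'P'^2-X'^3)/k.$$

Every contribution involving $g_k$ vanishes in the limit, because $Wg_k$ is bounded for each polynomial $W$. Equation (C3) evaluates the rest:

$$\langle i[n',O]\rangle\to\zeta^2\eta^{3/2}(3\beta)^3,\qquad\langle O^2\rangle\to\tfrac12\zeta^2\eta^2(1-\eta)(3\beta)^4 .$$

Therefore

$$\liminf_kF\ge\frac{18\beta^2\zeta^2\eta}{1-\eta}=\frac{4\eta(\nu-\nu_g)}{1-\eta},$$

which proves Theorem 2. ∎

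## Appendix D: The explicit circuits

Put $\sigma=1-\kappa$ and $\delta=c\sqrt{2/\sigma}$. Use the frame $x=\sqrt\sigma(y-c/\sigma)$, $p_0=0$, for which $L^2=\ell^2/\sigma$. The Hermite generating function turns Eq. (3) into $\sum_jf_j(b^\dagger)^j|0\rangle_b$, with

$$f_j=\binom kjm_{k-j},\qquad m_0=1,\quad m_1=\delta,\quad m_{j+1}=\delta m_j+j\kappa m_{j-1}.$$

It also gives

$$I=\sigma^{-k-1/2}e^{\delta^2/2}\,\|f\|^2/k!,\qquad\|f\|^2=\sum_jj!\,f_j^2 .$$

We have $X=LJ/\sqrt2$, where $J=b+b^\dagger-\xi$ and $\xi=\sqrt{2\sigma}\,y_0-\delta$. On coefficient vectors, $(bf)_j=(j+1)f_{j+1}$ and $(b^\dagger f)_j=f_{j-1}$. Define

$$M_2=\frac{\|Jf\|^2}{\|f\|^2},\qquad M_4=\frac{\|J^2f\|^2}{\|f\|^2},\qquad N_2=\frac{\|(b-b^\dagger)f\|^2}{\|f\|^2}.$$

Then Eq. (5) reads

$$\bar n+1=\frac{L^2M_2}{2}+\frac{N_2}{2L^2},\qquad\Gamma\ge\frac{L^4M_4/4-2-(\bar n+1)^2}{2\bar n}. \tag{D1}$$

*State S1.* Here $\delta=4/5$, $\xi=5/2$ and $L^2=4.8$. The exact vectors are

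$$f=(1.472,\ 3.12,\ 2.4,\ 1),$$
$$Jf=(-0.56,\ -1.528,\ 0.12,\ -0.1,\ 1),$$
$$J^2f=(-0.128,\ 3.5,\ -2.128,\ 4.37,\ -2.6,\ 1).$$

Hence $\|f\|^2=29.421184$. To the digits shown, $M_2=0.90877$, $M_4=14.212$, $N_2=2.6987$ and $I=40.36$. Equation (D1) gives $\bar n=1.462$ and $\Gamma>25.2$.

*States S2 and S3.* Here $\delta=1/2$ and $\xi=26/5$. The exact vectors are

$$128f=(1187,\ 6550,\ 17190,\ 27840,\ 31920,\ 26208,\ 16800,\ 7680,\ 2880,\ 640,\ 128),$$

$$128Jf=(377.6,\ 1507,\ 682,\ 102,\ -7104,\ -3561.6,\ -7392,\ -96,\ -1536,\ 832,\ -25.6,\ 128),$$

$$\begin{aligned}128J^2f=(&-456.52,\ -6094.8,\ -1733.4,\ -28264.4,\ 19234.8,\ -32935.68,\ 34204.8,\\&-19180.8,\ 15379.2,\ -6118.4,\ 2373.12,\ -691.2,\ 128).\end{aligned}$$

Hence $\|128f\|^2=1\,155\,166\,293\,749$. To the digits shown, $M_2=0.90448$, $M_4=63.468$, $N_2=4.2175$ and $I=451.4$. For S2, $L^2=4.4$ gives $\bar n=1.469$ and $\Gamma>101.7$. For S3, $L^2=8$ gives $\bar n=2.882$ and $\Gamma>173.2$.

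The probabilities in Table I follow from Eq. (4). The displacements are fixed by the centre of Eq. (2), which is $\langle y\rangle=cC/(1-\kappa C)$ and $\langle Y\rangle=\langle y\rangle\sqrt{C^2-1}/C$. Their amplitudes are below 1.7 for S1, 4.5 for S2 and 2.5 for S3.
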